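# Exact localization length of the shock pair in a two-lane driven lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two totally asymmetric exclusion processes exchange particles at rates of order one, their domain walls move as a pair. In the high density phase the pair is pinned near the entrance, and the density profile approaches its bulk value over a localization length ξ. We determine this length exactly, although no exact solution of the model is known. For adapted reservoirs close to the coexistence line, and exchange rates whose ratio lies between $7-4\sqrt3$ and $7+4\sqrt3$, we prove that $1/\xi$ is the sum of the signed inverse localization lengths of the two uncoupled lanes. It is the same on both lanes and does not depend on the coupling strength. It also governs the finite-size correction to the current.

## 1. Introduction

Molecular motors and vehicles usually move along several parallel tracks and switch between them. The simplest model of such transport consists of two totally asymmetric simple exclusion processes (TASEP) coupled by lane changes. With open boundaries each reservoir tries to impose its own density, and a domain wall separates the two regions.

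Schiffmann, Appert-Rolland and Santen [1] developed a phenomenological domain wall theory for this model at strong coupling. They argued that the walls of the two lanes bind into a pair, whose velocity follows from mass conservation, and they confirmed this by simulation. The theory did not predict the final state, in which the pair is localized at a boundary. The localization lengths were fitted, and were found to be much larger than those of the uncoupled lanes.

Here we compute the localization length and prove the result. For entrance rates $\alpha_i$ and exit rates $\beta_i$, near the coexistence line,

$$
\frac1\xi=\ln\frac{\alpha_1(1-\alpha_1)}{\beta_1(1-\beta_1)}+\ln\frac{\alpha_2(1-\alpha_2)}{\beta_2(1-\beta_2)} .
$$

To our knowledge, exact localization lengths were previously known only for exactly solvable models.

The paper is organised as follows. Section 2 defines the model and states the results. Section 3 reviews earlier work and introduces the time-reversed dynamics. Section 4 gives two estimates on second class particles. Section 5 determines the stationary weight of a pair of walls, and section 6 deduces the decay of the density profile.

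## 2. A two-lane model

### 2.1. Definition of the model

Sites are $s=(x,i)$, with column $1\le x\le L$ and lane $i=1$ (upper) or $i=2$ (lower). Occupation numbers are $\eta(s)\in\{0,1\}$. Subject to exclusion, particles

- hop one step to the right at rate 1;
- leave lane $i$ for the other lane at rate $\omega_i>0$;
- enter at $(1,i)$ at rate $\alpha_i$ and exit from $(L,i)$ at rate $\beta_i$.

We put $\lambda=\omega_1/\omega_2$. The generator is $\mathcal L$ and the stationary measure is $\pi=\pi_L$. We write $\eta^s$ for $\eta$ with site $s$ flipped, and $\nabla_sF=F|_{\eta(s)=1}-F|_{\eta(s)=0}$. The height $h_\eta(k)$ is the number of particles in columns $1,\dots,k$.

### 2.2. Adaptation between lanes

Two lane densities are *adapted* [1] if the net flux between the lanes vanishes. Adapted densities are parametrized by a chemical potential:

$$
\rho_1(\mu)=(1+\lambda^{1/2}e^{-\mu})^{-1},\qquad \rho_2(\mu)=(1+\lambda^{-1/2}e^{-\mu})^{-1}.
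$$

Let $\nu_\mu$ be the corresponding product measure. As in [1], the reservoirs are adapted:

$$
\alpha_i=\rho_i(a),\qquad 1-\beta_i=\rho_i(b).
$$

Put $\kappa=(\lambda^{1/2}+\lambda^{-1/2})/2$ and $P(\mu)=\mu+\ln[2(\cosh\mu+\kappa)]$. The total density and current are

$$
\rho=\rho_1+\rho_2=P',\qquad j=\sum_i\rho_i(1-\rho_i)=\rho'=\frac{1+\kappa\cosh\mu}{(\cosh\mu+\kappa)^2}.
$$

Throughout we assume $\lambda+1/\lambda<14$, that is $\kappa<2$. Since $\cosh\mu+\kappa\le1+\kappa\cosh\mu$,

$$
(\ln j)''=\frac{\kappa(\cosh\mu+\kappa)}{(1+\kappa\cosh\mu)^2}-\frac{2(1+\kappa\cosh\mu)}{(\cosh\mu+\kappa)^2}<0 .
$$

As $dj/d\rho=(\ln j)'$, the current is a strictly concave function of the density. It is also strictly decreasing in $|\mu|$.

We consider $|a|<b$, which lies in the high density phase. The coexistence line is $a=-b$. Put $\delta=b-a$ and

$$
S=\sum_i\ln\frac{\alpha_i(1-\alpha_i)}{\beta_i(1-\beta_i)}=2\ln\frac{\cosh b+\kappa}{\cosh a+\kappa}>0,\qquad r_\pm=1\pm\frac S{2\delta}.
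$$

Then $P(b)-P(a)=\delta r_+$. Our standing assumption is

$$
|a|<b,\qquad \rho(a)<r_- . \tag{1}
$$

It holds whenever $a$ is slightly larger than $-b$.

### 2.3. Results

The deviation from the bulk density is

$$
d_L(x,i)=1-\beta_i-E_\pi\,\eta(x,i).
$$

The stationary current is $J_L=j(b)-\sum_i\beta_i\,d_L(L,i)$.

**Theorem 1.** *Fix $\omega_1,\omega_2$ and $b>0$.*

*(i) Under (1), $d_L(x,i)\ge e^{-Sx-o(x)}$ as $x\to\infty$, uniformly in $L\ge x$.*

*(ii) There is $\varepsilon_0>0$ such that, for $-b<a<-b+\varepsilon_0$ and $i=1,2$,*

$$
\lim_{x\to\infty}\ \sup_{L\ge x}\ \Big|\frac1x\ln d_L(x,i)+S\Big|=0 .
$$

*In particular $\xi=1/S$ on both lanes, and $j(b)-J_L=e^{-SL+o(L)}$.*

The proof rests on a description of the whole stationary measure. Let $\nu^{(k)}$ be the product measure equal to $\nu_a$ on columns $x\le k$ and to $\nu_b$ on columns $x>k$. It represents a sharp pair of walls at $k$.

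**Theorem 2.** *Under (1), uniformly in $\eta$,*

$$
\pi_L(\eta)=e^{o(L)}\sum_{k=0}^Le^{-Sk}\,\nu^{(k)}(\eta).
$$

Theorem 2 alone does not give Theorem 1(ii). It does not see isolated second class particles, which contribute to $d_L$ and could run far ahead of the wall.

Below, $C$ and $c$ are positive constants independent of positions, times and $L$.

## 3. Overview of useful notions

### 3.1. The domain wall picture: a review

For one lane, the exact solution [2] gives $1/\xi=\ln[\alpha(1-\alpha)/\beta(1-\beta)]$ when $\beta<\alpha<1/2$. The random walk picture of [3] reproduces this value. The formula fails for $\alpha>1/2$, so some restriction on the distance to the coexistence line is natural. Sharp approximations of the one-lane stationary measure were recently obtained in [4].

For two lanes, weak coupling was analysed in [5], and mean-field phase diagrams at strong coupling in [6]. The invariant measures and the hydrodynamic limit on the infinite ladder were studied rigorously in [7]. These results do not determine ξ.

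The one-lane form of Theorem 2 is the large deviation formula of Derrida, Lebowitz and Speer [8]. Bahadoran [9] derived a generalization, for currents that are even in $\mu$, from a dynamical action believed to describe such models. The weights in Theorem 2 are those predicted by his functional. We prove them directly from the microscopic dynamics.

### 3.2. Time reversal

Put $g=\pi/\nu_b$ and $F_0=\rho(b)-\rho(a)$. The *mirror process*, with expectation $E^*$, has hops to the left at rate 1 and the same lane changes. Particles are injected at $(L,i)$ at rate $1-\beta_i$ and removed at $(1,i)$ at rate $1-\alpha_i$. Let $n_t$ count the removals.

When $\mathcal L$ is transposed in $L^2(\nu_b)$, the diagonal terms of the hops telescope. This gives

$$
\mathcal L^\dagger f=\mathcal L_0^*f+\sum_i(1-\alpha_i)\eta(1,i)\big[e^{-\delta}f(\eta^{(1,i)})-f(\eta)\big]+F_0f, \tag{2}
$$

where $\mathcal L_0^*$ generates all mirror moves except removals. The original process started from $\nu_b$ therefore has density $E^*_\eta e^{F_0t-\delta n_t}$ at time $t$, and this converges to $g$.

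We use the basic coupling: each move has a Poisson clock shared by all copies of the process. An extra particle causes zero or one extra removal. Hence

$$
w_s(\eta):=b+\nabla_s\ln g(\eta)\in[a,b]. \tag{3}
$$

Given the other sites, $s=(x,i)$ is occupied under $\pi$ with probability $\rho_i(w_s)$.

Since $\mathcal L^\dagger g=0$, the process $e^{F_0t-\delta n_t}g(\eta_t)/g(\eta_0)$ is a martingale. It defines a law $\hat P_\eta$, under which $\eta_t$ is the time reversal of the stationary process. By (3), a clock whose ring would change $\eta_t$ has its rate multiplied by a factor in $[e^{-\delta},e^\delta]$. The other clocks keep their rates.

Run a second copy from $\eta'$ with the same clocks. The two copies eventually coalesce, so

$$
\frac{g(\eta')}{g(\eta)}=\hat E_\eta\exp\Big(\delta\lim_{t\to\infty}(n_t-n_t')\Big). \tag{4}
$$

If $\eta'=\eta^s$, the copies differ at a single site $Q_t$ until this second class particle leaves the system. Let $q(s,\eta)$ be the probability that it leaves on the left. By (4), $|g(\eta^s)/g(\eta)-1|=|e^{\pm\delta}-1|\,q(s,\eta)$.

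Put $\chi_i=\beta_i(1-\beta_i)$. Then $d_L(s)=\chi_iE_{\nu_b}|\nabla_sg|$, and therefore

$$
c\,E_\pi q(s,\cdot)\le d_L(s)\le C\,E_\pi q(s,\cdot),\qquad b-w_s\le Cq(s,\cdot). \tag{5}
$$

## 4. Second class particles in two-lane systems

### 4.1. Overtaking

On two lanes, second class particles can overtake each other, so the ordering of height functions is not preserved. The next lemma bounds the damage. It is a quantitative relative of the macroscopic stability of [10].

**Lemma 1.** *For all $\eta,\eta'$,*

$$
\ln g(\eta')-\ln g(\eta)\le\delta M+C\sqrt L,\qquad M=\max_{0\le k\le L}\big(h_\eta(k)-h_{\eta'}(k)\big).
$$

*Proof.* Mark a site $+$ if only $\eta_t$ occupies it, and $-$ if only $\eta_t'$ does. List the marks from left to right, keeping those that have left the system at the two ends of the word. Call a column *mixed* if it holds both signs, and write it as $-+$.

The *level* of a letter is the partial sum of the word up to and including it. Let $Y$ be the sum of $(\text{level}-M)_+$ over the letters $+$. Initially $Y=0$.

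Each transition is composed of three kinds of operation:

- deletions of two adjacent opposite letters;
- transpositions $+-\to-+$;
- at most one transposition $-+\to+-$, needed only when a mark leaves a mixed column.

Only the last can increase $Y$, and by at most 1. Thus $Y\le D$ at all times, where $D$ is the total number of departures from mixed columns.

The limit in (4) is a partial sum of the final word. If it equals $M+m$ with $m>0$, there are letters $+$ at each of the levels $M+1,\dots,M+m$. Hence $m\le\sqrt{2D}$.

Under $\hat P$, departures from a mixed column occur at rate at most $4e^\delta$. Lane changes annihilate its two marks at rate at least $e^{-\delta}\min_i\omega_i$. So for a small $\theta>0$, the quantity $\exp(\theta\cdot\#\text{departures}-\#\text{annihilations})$ is a supermartingale. There are at most $L$ annihilations, which gives $\hat Ee^{\theta D}\le e^L$.

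Finally, $\delta\sqrt{2D}\le\theta D/\sqrt L+\delta^2\sqrt L/(2\theta)$. Jensen's inequality and (4) conclude the proof. ∎

### 4.2. Drift in a constant density background

Consider the mirror process on the columns $-\infty<x\le L$, in its stationary state $\nu_b$, with a second class particle started at $s=(x,i)$.

**Lemma 2.** *There are $v_0,c,C>0$, depending only on $b,\omega_1,\omega_2$, such that*

$$
\mathrm{Prob}\big(Q_t\text{ is still present and lies in a column}<x+v_0t\big)\le Ce^{-ct}.
$$

For the one-lane TASEP such bounds follow from last-passage percolation [11]. We use instead Davies' exponential weights [12] and the orthogonal expansion familiar from [13].

*Proof.* Norms are those of $L^2(\nu_b)$, and $\rho_i=\rho_i(b)$. Fix $s'=(x',i')$ and put $f=f_t(\eta)=E^*_\eta\eta_t(s')-\rho_{i'}$. Then $\mathrm{Prob}(Q_t=s')=E_{\nu_b}\nabla_sf_t$.

Expand $f=\sum_A\hat f(A)e_A$ over finite non-empty sets of sites, with $e_A=\prod_{(z,i)\in A}(\eta(z,i)-\rho_i)/\sqrt{\chi_i}$. Let $\Pi_z$ be the conditional expectation given the columns $\ge z$. Define:

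- $N_z$, the sum of $\hat f(A)^2$ over the sets whose leftmost column is $z$;
- $p_z$, the part of that sum coming from sets with at least two points in columns $z,z+1$;
- $D_z$, the Dirichlet form of $\Pi_zf$ for lane changes in column $z$ and hops between $z$ and $z+1$.

Let $\mathcal N,\mathcal P,\mathcal D$ be the sums of $e^{\gamma z}N_z$, $e^{\gamma z}p_z$, $e^{\gamma z}D_z$ over $z\le L$.

*Step 1: pairs are rare.* Take a set $A$ counted in $p_z$ and choose one of its points in column $z$. Let $A_m$ be obtained by moving that point $m$ steps to the left. For any integer $K\ge1$,

$$
\hat f(A)^2\le\frac2K\sum_{m=1}^K\hat f(A_m)^2+2K\sum_{m=1}^K\big(\hat f(A_m)-\hat f(A_{m-1})\big)^2 .
$$

Each squared difference is, up to a factor 2, one of the terms of $D_{z-m}$. A given set arises as $A_m$ from at most two pairs $(A,m)$. So for $\gamma\le1/K$,

$$
\mathcal P\le C(\mathcal N/K+K\mathcal D). \tag{6}
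$$

*Step 2: evolution.* Put $U_{z,i}=\nabla_{(z,i)}\Pi_zf$. We have $\frac d{dt}\|\Pi_zf\|^2=2\langle\mathcal L\Pi_zf,f\rangle$, with $\mathcal L$ the forward generator on the half-line. In the hop from $(z-1,i)$ to $(z,i)$, write $\eta(z-1,i)=\rho_i+(\eta(z-1,i)-\rho_i)$.

The first part, together with the moves inside columns $\ge z$, forms a generator that preserves $\nu_b$. It contributes minus its Dirichlet form. By Jensen's inequality the moves at column $y\ge z$ contribute at least $D_y$ to that form. Hence

$$
\frac d{dt}\|\Pi_zf\|^2\le\Gamma_z-2\sum_{y\ge z}D_y,
$$

$$
\Gamma_z=\sum_i\chi_i\Big[2\big\langle(1-\eta(z,i))U_{z,i},U_{z-1,i}\big\rangle-\|U_{z,i}\|^2\Big].
$$

Since $\mathcal N=(1-e^{-\gamma})\sum_ze^{\gamma z}\|\Pi_zf\|^2$, this gives

$$
\dot{\mathcal N}\le(1-e^{-\gamma})\sum_ze^{\gamma z}\Gamma_z-2\mathcal D. \tag{7}
$$

*Step 3: the drift.* Put $U^\circ_{z,i}=\Pi_{z+1}U_{z,i}$. Directly from the expansion,

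$$
\begin{aligned}
\|U_{z,i}-U^\circ_{z,i}\|^2&\le Cp_z,\\
\|U_{z-1,i}-U^\circ_{z,i}\|^2&\le C(p_{z-1}+D_{z-1}),\\
\|U^\circ_{z,1}-U^\circ_{z,2}\|^2&\le C(p_z+D_z),\\
0\le N_z-\textstyle\sum_i\chi_i\|U^\circ_{z,i}\|^2&\le p_z .
\end{aligned}
$$

The second line uses the hops and the third uses the lane changes.

Replacing both $U$'s by $U^\circ_{z,i}$ turns $\Gamma_z$ into $\sum_i\chi_i(1-2\rho_i)\|U^\circ_{z,i}\|^2$. Now $\sum_i\chi_i(1-2\rho_i)=j'(b)$ and $\sum_i\chi_i=j(b)$. With $c_*=-j'(b)/j(b)>0$, the four bounds and the Cauchy–Schwarz inequality give

$$
\sum_ze^{\gamma z}\Gamma_z\le-c_*\mathcal N+C\sqrt{\mathcal N(\mathcal P+\mathcal D)}.
$$

By (6), for a large fixed $K$ the right side is at most $-c_*\mathcal N/2+C'\mathcal D$. For small $\gamma$, (7) then yields $\dot{\mathcal N}\le-\gamma c_*\mathcal N/4$. Keeping only the term $A=\{s\}$,

$$
\mathrm{Prob}(Q_t=s')\le C\exp\big[-\tfrac\gamma2(x-x'+c_*t/4)\big].
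$$

Sum over $x'<x+c_*t/8$. ∎

## 5. The statistical weight of a pair of walls

We prove Theorem 2 by testing the stationarity of $\pi$ against exponential weights. This is a rigorous use of the Hamilton–Jacobi equation of macroscopic fluctuation theory [14].

### 5.1. Macroscopic description

Let $\mathcal H$ be the compact set of non-decreasing 2-Lipschitz functions on $[0,1]$ with $h(0)=0$, with the uniform norm. Let $h^L_\eta\in\mathcal H$ be the linear interpolation of $k/L\mapsto h_\eta(k)/L$.

Put $G_L(h)=\min_\eta[L^{-1}\ln g(\eta)+\delta\max(h^L_\eta-h)]$. By Lemma 1, $G_L(h^L_\eta)$ is within $CL^{-1/2}$ of $L^{-1}\ln g(\eta)$. The $G_L$ are bounded and equi-Lipschitz. Along a subsequence, therefore, $\ln g(\eta)=LG(h_\eta^L)+o(L)$ uniformly, where

$$
G(\tilde h)-G(h)\le\delta\max(h-\tilde h). \tag{8}
$$

Since $e^{-Sk}\nu^{(k)}/\nu_b=e^{\delta(r_-k-h_\eta(k))}$, Theorem 2 amounts to showing that every such limit is

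$$
G(h)=\delta\max_{0\le y\le1}\big(r_-y-h(y)\big). \tag{9}
$$

Under $\nu_b$, Mogulskii's theorem [15] gives a large deviation principle for $h_\eta^L$ with rate $I(h)=\int_0^1[P^*(h')-bh'+P(b)]\,dy$. Here $P^*$ is the Legendre transform of $P$.

Call $f$ *admissible* if it is $C^1$, its derivative is $df_h(\zeta)=\int_0^1\varphi_h\zeta'$, and $h\mapsto\varphi_h$ is continuous from $\mathcal H$ to $C^1[0,1]$. Let $E^f$ refer to the measure proportional to $e^{Lf(h^L_\eta)}\pi(\eta)$. By Varadhan's lemma this measure concentrates on the *maximizers* of $G-I+f$, and $L^{-1}\ln E_\pi e^{Lf}$ tends to the maximum. In particular $\max(G-I)=0$.

**Structure of a maximizer.** Let $h$ be a maximizer, write $\varphi=\varphi_h$, and put $w=\rho^{-1}(h')-\varphi$. Perturbing $h$ in a direction $\zeta$ and using (8) gives

$$
\int_0^1(b-w)\zeta'\,dy\le\delta\max\zeta .
$$

The direction $\zeta'=1-h'$ shows that $0<h'<2$ almost everywhere and that $w$ is integrable. By approximation, the inequality then holds for all bounded $\zeta'$.

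Taking $\zeta'=\pm1_A$ gives $a\le w\le b$. Taking $\zeta'=1_{A'}/|A'|-1_A/|A|$, with $A$ to the left of $A'$, shows that $w$ is non-decreasing.

Complete the graph of $w$ to a curve from $(0,a)$ to $(1,b)$. Let $y(t)$ be its position at height $t\in[a,b]$, and put $m(t)=t+\varphi(y(t))$. Define

$$
H(h)=F_0-\int_a^bj(m(t))\,dt,\qquad \bar\rho(h)=\frac1\delta\int_a^b\rho(m(t))\,dt .
$$

The chain rule for $\rho(w+\varphi)$ and $P(w+\varphi)$ along the curve gives

$$
H=\rho(a+\varphi(0))-\rho(a)+\int_0^1\varphi'\,j(w+\varphi)\,dy+\rho(b)-\rho(b+\varphi(1)), \tag{10}
$$

$$
\delta\bar\rho=P(b+\varphi(1))-P(a+\varphi(0))-\int_0^1\varphi'h'\,dy. \tag{11}
$$

**Lemma 3.** *For admissible $f$ there is a probability measure $\mathsf Q$ on the maximizers such that, along a further subsequence,*

$$
\int H\,d\mathsf Q=\lim E^f\Big[(e^{\varphi(0)}-1)\epsilon_1+(e^{-\varphi(1)}-1)\epsilon_L\Big]. \tag{12}
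$$

*Here $\varphi$ is evaluated at $h^L_\eta$, and $\epsilon_1\ge0$ and $0\le\epsilon_L\le C\sum_iq((L,i),\eta)$.*

*Proof.* Let $c_x=\sum_i\eta(x,i)(1-\eta(x+1,i))$. The identity $E_\pi\mathcal Le^{Lf}=0$ reads

$$
E^f\Big[\frac1L\sum_x\varphi'(x/L)c_x+(e^{\varphi(0)}-1)\sum_i\alpha_i(1-\eta(1,i))+(e^{-\varphi(1)}-1)\sum_i\beta_i\eta(L,i)\Big]=o(1).
$$

Given the other sites, $(1,i)$ is occupied with probability $\rho_i(w_{(1,i)}+\varphi(0))+o(1)$, and similarly at the exit. Put

$$
\epsilon_1=\sum_i\alpha_i\big[\rho_i(w_{(1,i)}+\varphi(0))-\rho_i(a+\varphi(0))\big],
$$

$$
\epsilon_L=\sum_i\beta_i\big[\rho_i(b+\varphi(1))-\rho_i(w_{(L,i)}+\varphi(1))\big].
$$

Their bounds follow from (3) and (5). The boundary terms of (10) and (12) then come from the identities

$$
(e^u-1)\alpha_i\big(1-\rho_i(a+u)\big)=\rho_i(a+u)-\alpha_i,\qquad (e^{-u}-1)\beta_i\,\rho_i(b+u)=\rho_i(b)-\rho_i(b+u).
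$$

For the bulk term, fix a maximizer $h$. Let $\nu_h$ be the adapted product measure whose column densities are the averages of $h'$ over intervals of length $1/L$. Since $w+\varphi_h$ has bounded variation, summation by parts gives

$$
\ln(\nu_b/\nu_h)=-LI(h)+O(L\|h^L_\eta-h\|)+o(L).
$$

On a small neighbourhood of $h$, the tilted measure is therefore at most $e^{\varepsilon'L}\nu_h$, with $\varepsilon'$ as small as we wish. By the bounded differences inequality, under $\nu_h$ the sum $L^{-1}\sum\varphi_h'(x/L)c_x$ deviates by $\varepsilon$ from $\int\varphi_h'\,j(w+\varphi_h)$ with probability at most $e^{-c\varepsilon^2L}$.

Hence every joint limit law of $h_\eta^L$ and the bulk term is supported on the pairs $\big(h,\int\varphi_h'\,j(w+\varphi_h)\big)$ with $h$ a maximizer. Take $\mathsf Q$ to be its first marginal. ∎

Concavity of the current enters through the next lemma. Let $\Phi(z)$ and $\delta R(z)$ be the integrals of $j$ and $\rho$ over $[z-\delta/2,z+\delta/2]$. Then $R$ is increasing, and $\Phi$ is even and strictly decreasing in $|z|$. For $z_0=(a+b)/2$ we have $\Phi(\pm z_0)=F_0$ and $R(\pm z_0)=r_\pm$.

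**Lemma 4.** *Let $h$ be a maximizer.*

*(a) If $\varphi$ is non-increasing, $\varphi(0)-\varphi(1)\le\delta$ and $r_-<\bar\rho<r_+$, then $H<0$.*

*(b) If $\varphi$ is non-decreasing and $H\le0$, then $r_-\le\bar\rho\le r_+$.*

*Proof.* Choose $z$ with $R(z)=\bar\rho$. Let $\sigma$ be the image under $m$ of Lebesgue measure on $[a,b]$. Let $\sigma_0$ be Lebesgue measure on $[z-\delta/2,z+\delta/2]$. The signed measure $\sigma-\sigma_0$ annihilates affine functions of $\rho$.

(a) Along the completed graph, $w+\varphi$ moves continuously from $a+\varphi(0)$ to $b+\varphi(1)\ge a+\varphi(0)$. It therefore crosses every level of its range upwards, and it rises no faster than $w$. Thus $\sigma$ is supported on this range and dominates Lebesgue measure there.

It follows that $\sigma-\sigma_0$ is non-negative on the range and non-positive outside. Subtract from $j$ its chord over the range, as a function of $\rho$ (its tangent, if the range is a point). By concavity the difference has the same sign pattern. Hence $\int j\,d\sigma\ge\Phi(z)>F_0$.

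(b) Now $m(t)-t$ is non-decreasing, so $\sigma$ is dominated by Lebesgue measure. Subtracting the chord over the support of $\sigma_0$ gives $\int j\,d\sigma\le\Phi(z)$. So $H\le0$ implies $\Phi(z)\ge F_0$, that is $|z|\le z_0$. ∎

### 5.2. Upper bound on the weight

Fix $r\in(r_-,r_+)$ and put $\mu_r=\rho^{-1}(r)$. By (1), $a<\mu_r<b$. We show that $G\le0$ at the straight profile $h_r(y)=ry$. By (8), letting $r\downarrow r_-$ then gives "$\le$" in (9).

The test function is a soft barrier of stiffness $B>0$ that pushes $h$ above $h_r$. For $0\le u\le\mu_r-a$ and $\mu_r-b\le v\le0$, put

$$
\psi_-(u)=\int_{a+u}^{\mu_r}(r-\rho)\,d\mu,\qquad \psi_+(v)=\int_{\mu_r}^{b+v}(\rho-r)\,d\mu,\qquad W=B\int_0^1e^{-B(h(y)-ry)}dy,
$$

$$
f_B(h)=\min_{u,v}\Big\{v\,(h(1)-r)+\frac1B\Big[(u-v)\Big(\ln\frac{u-v}W-1\Big)-\int_0^u\ln\psi_--\int_v^0\ln\psi_+\Big]\Big\}.
$$

The expression in braces is concave in $h$ and strictly convex in $(u,v)$. So $f_B$ is concave, and it is $C^1$ in $(h,B)$. The logarithmic singularities force the minimizer to satisfy $u>v$, $u<\mu_r-a$ and $v>\mu_r-b$.

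With $p(y)=(u-v)e^{-B(h(y)-ry)}/W$, differentiation shows that $f_B$ is admissible, with

$$
\varphi(0)=u,\qquad\varphi(1)=v,\qquad\varphi'=-Bp .
$$

The optimality conditions are

$$
p(0)\ge\psi_-(u)\ \text{ with equality if }u>0,\qquad p(1)\ge\psi_+(v)\ \text{ with equality if }v<0. \tag{13}
$$

Since $p'=-B(h'-r)p$, we have $-\int\varphi'h'=r(u-v)+p(0)-p(1)$. At a maximizer, (11) becomes

$$
\delta\bar\rho=\delta r+[p(0)-\psi_-(u)]-[p(1)-\psi_+(v)]. \tag{14}
$$

Because $u\ge0\ge v$, Lemma 3 provides a maximizer $h_B$ with $H\ge0$. We identify it in three steps.

1. Suppose $v=0$. Then $u>0$, and (13)–(14) give $\bar\rho\le r$. But $\varphi\ge0$ gives $m(t)\ge t$, so $\bar\rho\ge r_+$. Hence $v<0$, and (14) gives $\bar\rho\ge r$.
2. If $u>0$, then $\bar\rho=r$, and Lemma 4(a) gives $H<0$. Hence $u=0$.
3. Now $\varphi<0$ on $(0,1]$, so $m(t)\le t$ and $\bar\rho\le r_+$. By Lemma 4(a), $\bar\rho=r_+$. This forces $y(t)=0$ for almost every $t$, that is $w\equiv b$.

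Thus $h_B'=\rho(b+\varphi)$. This is the Euler–Lagrange equation of the concave functional $f_B-I$. So $h_B$ attains both

$$
V(B)=\max(G-I+f_B)\qquad\text{and}\qquad V_0(B)=\max(f_B-I).
$$

These functions are locally Lipschitz. Wherever both are differentiable, both derivatives equal $\partial_Bf_B(h_B)$. Hence $V-V_0$ is constant.

As $B\to0$, one of the equalities in (13) gives $u-v=O(B)$. The oscillation of $f_B$ therefore vanishes, and the constant is $\max(G-I)-\max(-I)=0$.

As $B\to\infty$, $f_B$ converges uniformly to

$$
(\mu_r-b)(h(1)-r)+\delta\min_y(h(y)-ry).
$$

The second term is non-positive and vanishes at $h_r$. The first term minus $I$ is maximal at $h_r$. So $V_0(\infty)=-I(h_r)$, whereas $V(\infty)\ge G(h_r)-I(h_r)$. Therefore $G(h_r)\le0$.

### 5.3. Lower bound on the weight

Take $f(h)=\int\varphi h'$, where $\varphi$ is a smooth increasing step from $\varphi_-\le0$ to $\varphi_+\ge0$, centred at $k\in(0,1)$. Let $V(k)=\max(G-I+f)$.

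Lemmas 3 and 4(b) give a maximizer with $r_-\le\bar\rho\le r_+$. Where $V$ is differentiable, $V'(k)=-\int\varphi'h'$ at every maximizer. By (11),

$$
\delta r_-\le V'(k)+P(b+\varphi_+)-P(a+\varphi_-)\le\delta r_+ .
$$

Shrinking the width of the step, the integrated inequalities hold for a sharp step and all $k\in[0,1]$.

For $(\varphi_-,\varphi_+)=(0,\Lambda)$ we have $V(1)=0$, so $V(0)\ge P(b+\Lambda)-P(b)$. The value $V(0)$ is the same for $(\varphi_-,\varphi_+)=(-\Lambda,\Lambda)$. Integrating the left inequality for this second choice and rearranging gives

$$
\max_h\big[G(h)+\delta h(k)-\tilde I(h)\big]\ge\delta r_-k .
$$

Here $\tilde I\ge0$ is the rate function of the product measure with potential $a-\Lambda$ on $[0,k]$ and $b+\Lambda$ on $[k,1]$.

As $\Lambda\to\infty$, the maximizers converge to the wedge $h_k(y)=2(y-k)_+$. So $G(h_k)\ge\delta r_-k$. Since $\max(h-h_k)=h(k)$, (8) gives $G(h)\ge\delta(r_-k-h(k))$ for all $h$ and $k$. This proves (9) and Theorem 2. ∎

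## 6. Final stationary state

### 6.1. Lower bound at the exit

Fix $\theta<-2z_0$ and $\varepsilon>0$. Let $\varphi$ be smooth and non-increasing, equal to 0 on $[0,1-\varepsilon]$, with $\varphi(1)=\theta$. Define $h_0\in\mathcal H$ by $h_0'=\rho(a+\varphi)$.

In $G-I+\int\varphi h'$, replace $G$ by the term $y=k$ of (9) and maximize over $h$. The result is

$$
\Psi(k)=-Sk+\int_0^k[P(a+\varphi)-P(a)]\,dy+\int_k^1[P(b+\varphi)-P(b)]\,dy .
$$

For $k=1$ it is attained only at $h_0$. Moreover $\Psi'(1)=\delta\,(r_--R(z_0+\theta))>0$.

Since $h_0'\le\rho(a)<r_-$, the maximum in (9) is attained near $y=1$ when $h$ is near $h_0$. Thus $h_0$ is a strict local maximizer. For large $K$ it is the unique maximizer associated with

$$
f(h)=\int\varphi h'-K\int(h-h_0)^2\le0 .
$$

At $h_0$ we have $w\equiv a$, so $H=\Phi(z_0)-\Phi(z_0+\theta)>0$. As $\varphi_{h_0}(0)=0$, Lemma 3 shows that $E^f\sum_iq((L,i),\cdot)$ stays bounded away from zero. Using (5) and $f\le0$,

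$$
\sum_id_L(L,i)\ge c\,E_\pi\Big[e^{Lf}\sum_iq((L,i),\cdot)\Big]\ge e^{L\Psi(1)-o(L)},\qquad\Psi(1)\ge-S-2|\theta|\varepsilon .
$$

The two lanes have comparable deficits. To see this, couple $\eta$ below the stationary process with entrance rates $\rho_i(b)$, whose law is $\nu_b$. Then $d_L(s)$ is the probability of a discrepancy at $s$. A discrepancy that is alone in its column changes lane at rate at least $\min_i\omega_i$, and any discrepancy leaves its site at a bounded rate. Stationarity gives $d_L(x,1)\le Cd_L(x,2)$, and conversely.

Letting $\varepsilon\to0$, we obtain

$$
d_L(L,i)\ge e^{-SL-o(L)}. \tag{15}
$$

### 6.2. Upper bound on the scale of the system

Assume $a\le-b/2$. Define the position $X(\eta)$ of the pair as the smallest minimizer of $h_\eta(k)-k$. For the forward process started from $\nu^{(k')}$,

$$
\mathrm{Prob}\big(X(\eta_T)=k\big)\le e^{-c_1|k-k'|+C_1T}. \tag{16}
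$$

Indeed, for $k>k'$ the event requires at most $k-k'$ particles in columns $k'+1,\dots,k$. Their initial mean is $\rho(b)(k-k')$ with $\rho(b)>1$, and at most a Poisson($2T$) number leave. An exponential Chebyshev bound gives (16). The case $k<k'$ is symmetric, since $\rho(a)\le\rho(-b/2)<1$.

The constants $c_1,C_1$, and $\tau,c_2$ below, depend only on $b,\omega_1,\omega_2$. We may therefore choose $\varepsilon_0$ so that (1) holds and $S\le\min(c_1/10,\,c_2/2)$.

Fix $\varepsilon>0$ and consider

$$
\mathcal M=\sum_{x,i}e^{Sx}E_\pi q((x,i),\cdot)=\sum_{x,i,k}e^{Sx}E_\pi\big[q((x,i),\cdot);\,X=k\big].
$$

Write $\ell=x-k$ for the distance to the wall.

**Close to the wall.** Theorem 2 and (16) with $T=0$ give $\pi(X=k)\le e^{-Sk+o(L)}$. So the terms with $\ell\le\varepsilon L$ contribute at most $e^{S\varepsilon L+o(L)}$.

**Far from the wall.** For $\ell>\varepsilon L$, run the reversed process for the time $T=\tau\ell$, where $\tau=\min(1/16,\,c_1/(8C_1))$. By the Markov property,

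$$
q(s,\eta)=\hat E_\eta\,q(Q_T,\eta_T),
$$

with $q=1$ after an exit on the left and $q=0$ after an exit on the right.

Let $\mathcal B$ be the event that, at time $T$, the second class particle has left on the left or lies in a column $<x+v_0T$. Since $\eta_T$ has law $\pi$, the complement of $\mathcal B$ contributes at most $e^{-Sv_0T}\mathcal M$ to each term. Its total contribution is at most $2L^2e^{-Sv_0\tau\varepsilon L}\mathcal M\le\mathcal M/2$ for large $L$.

It remains to bound $e^{Sx}\hat P_\pi(X(\eta_0)=k,\ \mathcal B)$. Read the path of $\eta$ in forward time. It is then the original process started from $\pi$. Given this path, the second class particle runs backwards from the final time. It uses the jumps of the path, together with independent clocks for the rings that leave $\eta$ unchanged. Away from the entrance, this rule is the same as in Lemma 2.

By Theorem 2, it suffices to bound

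$$
e^{S(x-k')}\ \mathrm{Prob}_{\nu^{(k')}}\big(X=k\text{ at the final time},\ \mathcal B\big) \tag{17}
$$

by a constant, for every $k'$.

If $|k-k'|>\ell/4$, then (16) bounds the probability by $e^{-c_1|k-k'|/2}$. The prefactor is at most $e^{5S|k-k'|}$, so (17) is at most 1.

If $|k-k'|\le\ell/4$, couple with the forward process on the half-line in the state $\nu_b$. Use the same clocks, and the same initial configuration to the right of $k'$. Disagreements spread to the right at rate at most 2. In the half-line process, the second class particle steps to the left at rate at most 1.

Outside an event of probability $Ce^{-c\ell}$, the two paths therefore agree in all columns $\ge k+\ell/2$, and the second class particle stays to the right of column $k+\ell/2+1$. It then follows the same trajectory in both processes. The time reversal of the half-line process is the process of Lemma 2, so $\mathcal B$ has probability at most $Ce^{-c_2\ell}$. The prefactor is at most $e^{5S\ell/4}$, and (17) is again bounded.

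Altogether $\mathcal M\le\mathcal M/2+e^{S\varepsilon L+o(L)}$. Since $\varepsilon$ is arbitrary, (5) gives

$$
d_L(x,i)\le e^{-Sx+o(L)}\qquad\text{uniformly in }x\le L. \tag{18}
$$

### 6.3. Dependence on the system size

We compare sizes $L$ and $L+1$, following an idea of Liggett [16]. Start the larger system from $\pi_L\otimes\nu_b$, whose density is $g_L$. By (2),

$$
\mathcal L^\dagger_{L+1}g_L=-\sum_i\big(\eta(L+1,i)-\rho_i(b)\big)\big(1-\eta(L,i)\big)\,|\nabla_{(L,i)}g_L| .
$$

Integrating the evolution of $\eta(s)$ over all times, for $s$ in a column $x\le L$, gives

$$
d_{L+1}(s)-d_L(s)=\sum_i\chi_i\,E_{\nu_b}\big[(1-\eta(L,i))\,|\nabla_{(L,i)}g_L|\ T_i(\eta)\big]. \tag{19}
$$

Here $T_i(\eta)$ is the expected time spent at $s$ by a forward second class particle started at $(L+1,i)$.

The right side is non-negative. So $d_L(x,i)\ge d_x(x,i)$, and (15) proves Theorem 1(i).

For part (ii) we show that $T_i\le e^{Cx}$. Suppose the two clocks between columns $x$ and $x+1$ stay silent. We claim that the first $x$ columns then fill completely within a time $Cx$, with probability at least $1/2$.

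Let $o_y$ be the number of holes in column $y$, with $o_0=0$, and let $O_y=o_{y+1}+\dots+o_x$. For $0\le y<x$ put

$$
Z_y=2^y\,4^{O_y}\,1\{O_y>0\}.
$$

No $Z_y$ ever increases. Call $y$ *mobile* if $o_y=0<o_{y+1}$. Then $Z_y$ drops by a factor of at least 4 at rate at least $\min_i\alpha_i$.

If $Z_y>0$ and $y$ is not mobile, one of $Z_{y\pm1}$ is at least $2Z_y$. Following such neighbours leads to a mobile index, so $\sum_yZ_y\le3\sum_{y\text{ mobile}}Z_y$. Hence $E\sum_yZ_y\le x\,32^xe^{-ct}$, which proves the claim.

The two clocks stay silent for a time $Cx$ with probability $e^{-2Cx}$. A second class particle in column $x$ is therefore expelled through the entrance within that time with probability at least $\frac12e^{-2Cx}$. The strong Markov property gives $T_i\le e^{C'x}$.

Now (19) and $d_L(s)=\chi_iE_{\nu_b}|\nabla_sg_L|$ give, for every integer $n\ge1$ and all $L\ge x$,

$$
d_L(x,i)\le d_{nx}(x,i)+e^{C'x}\sum_{L'\ge nx}\sum_{i'}d_{L'}(L',i').
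$$

Fix $n$ with $nS>C'+2S$. By (18), the right side is at most $e^{-Sx+o(x)}$. This completes the proof of Theorem 1. ∎

## 7. Summary and conclusion

Near the coexistence line, moving the pair of walls one column into the bulk multiplies its weight by the product of the two one-lane current ratios. The same factor governs the density profile of each lane and the finite-size correction to the current. The exchange rates enter only through the adaptation condition and the size of the neighbourhood $\varepsilon_0$. Particle–hole symmetry gives the corresponding statements in the low density phase.

The result differs from what the one-lane random walk rule would give if applied to the total currents. That rule predicts

$$
\frac1\xi=\ln\frac{j(a)}{j(b)}=S-\ln\frac{1+\kappa\cosh b}{1+\kappa\cosh a}<S,
$$

which is incorrect throughout the range of Theorem 1(ii).

Parameter set (I) of [1] has $\lambda=1/2$, $\alpha_1=1/3$, $\alpha_2=1/5$, $\beta_1=3/17$ (printed there as 0.176) and $\beta_2=3/10$. It satisfies (1), and

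$$
S=2\ln\frac{68}{63},\qquad 1/S\approx6.55 .
$$

The fitted lengths reported in [1] are 7.1 and 7.6, while the total-current rule gives 13.7. The formula also accounts for the large value observed there: the two one-lane terms, about $0.425$ and $-0.272$, have opposite signs and partly cancel.

For this parameter set we have proved Theorem 2 and the bound $\xi\ge1/S$. We have not estimated $\varepsilon_0$, so we do not claim that Theorem 1(ii) covers it. The full domain of validity of $\xi=1/S$ remains open, as do the cases of non-adapted reservoirs and of a non-concave current.
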